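# Exact heavy-mass limit of the functional determinant approach for mobile Fermi polarons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mass-gap functional determinant approach (FDA) treats a mobile impurity in a Fermi sea by dropping a quartic recoil term. We keep this term and take the impurity mass $M$ to infinity at fixed $\Delta t$, where $\Delta=k_F^2/M$. For Fermi-surface phase shifts $|\delta_F|<\pi/2$ and dimensions $d\ge2$, we prove that the imaginary-time signal converges to an explicit Brownian average of determinants. The result holds at finite momentum and temperature, depends on the interaction only through $\delta_F$, and fixes the spectral line shape on the recoil scale. The ratio of the exact signal to the mass-gap FDA tends to $1+c(\delta_F)(\Delta t)^2/d+\dots$, with an explicit $c(\delta_F)>0$. The mass-gap FDA therefore does not become exact for heavy impurities, but it does so if $d\to\infty$ as well.

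---

A heavy impurity in a Fermi sea lies between two familiar regimes. If it is pinned, it excites infinitely many particle-hole pairs, and its spectrum begins with the power-law edge of the orthogonality catastrophe [1,2]. If it can recoil, the edge is cut off at the energy $\Delta=k_F^2/M$. The line shape on this scale describes how the edge turns into a Fermi polaron.

For a pinned impurity, the functional determinant approach (FDA) gives the signal exactly [3]. For a mobile one, the Lee-Low-Pines transformation [4] leaves a quartic fermion term. Recoil has therefore been treated by low-order expansions, second-order actions for the impurity path, and partial resummations [5–8].

Recently, Ramos Rodríguez, Dizer, Chen, and Schmidt [9] applied the FDA to the quadratic mass-gap Hamiltonian [10,11]. They showed that the omitted term does not contribute at first order, and argued that the remaining corrections are suppressed by powers of $1/M$. A Hartree-Fock extension to finite temperature followed [12]. Diagrammatic Monte Carlo results lie close to the mass-gap values for heavy impurities, with resolved differences [13]. The crossover, however, takes place at times $t\sim M/k_F^2$, where powers of $1/M$ are compensated by powers of $t$.

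In this Letter, we obtain the heavy-mass limit on this time scale for the full Hamiltonian, to all orders in the phase shift and in the quartic term. We then bound the error of the mass-gap FDA and compute its leading term. Proofs are given in the Supplemental Material (SM).

***Model.*** We set $\hbar=m=k_F=1$, so that $\Delta=1/M$, and consider

$$
\hat H=\frac{\hat{\mathbf P}^2}{2M}+\hat H_0+\frac g{\mathcal V}\sum_{k,k'<\Lambda}e^{i(\mathbf k'-\mathbf k)\cdot\hat{\mathbf r}}\,\hat c^\dagger_{\mathbf k}\hat c_{\mathbf k'},\qquad \hat H_0=\sum_{\mathbf k}\xi_k\hat c^\dagger_{\mathbf k}\hat c_{\mathbf k}. \tag{1}
$$

Here $\xi_k=(k^2-1)/2$, the dimension is $d\ge2$, and the cutoff $\Lambda\ge\sqrt2$ is fixed. An impurity of momentum $\mathbf p$ is injected into a bath at temperature $T=\vartheta\Delta$. Its imaginary-time signal is

$$
G(t)=\Big\langle e^{t\hat H_0}\langle\mathbf p|e^{-t\hat H}|\mathbf p\rangle\Big\rangle_T=\int d\omega\,A(\omega)\,e^{-\omega t}, \tag{2}
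$$

taken in the thermodynamic limit. The spectral function $A$ is a positive measure, and the Ramsey signal is $S(t)=G(it)$.

We write $G_\infty$ for the signal of a pinned impurity at $T=0$. We write $G_{\rm gap}$ for the mass-gap signal at $T=0$ and $\mathbf p=0$, obtained by pinning the impurity and replacing $\xi_k$ with $\xi_k+\operatorname{sgn}(\xi_k)\,k^2/2M$ [9].

The density of states is $\rho(\xi)=\rho_Fk^{d-2}$ for $k<\Lambda$. With $\Pi=\mathrm P\!\int d\xi\,\rho(\xi)/\xi$, the phase shift is given by

$$
\lambda\equiv\tan\delta_F=-\frac{\pi g\rho_F}{\sigma_0},\qquad \sigma_0=1+g\Pi .\tag{3}
$$

We assume $\sigma_0>0$, which corresponds to $|\delta_F|<\pi/2$, and set $\beta=\delta_F/\pi$ and $\alpha=\beta^2$. This covers every $g>0$. In three dimensions, $\Pi<\Lambda/\pi^2$ and $1/g=1/(2\pi a)-\Lambda/\pi^2$ for $M\to\infty$. It thus also covers all scattering lengths with $1/a\le0$.

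***Scaling FDA.*** The signal is an average of fermion determinants over impurity paths, a representation also used in Refs. [6,7,14]. Our starting observation is that the mass-gap FDA averages the *kernel* over paths before taking the determinant. We take the limit $M\to\infty$ without this replacement.

Let $\tau=\Delta t$. For $s,s'\in(0,\tau)$, put $h=s-s'$, $y=\ln[s/(\tau-s)]$, and $y'=\ln[s'/(\tau-s')]$. The static resolvent of Nozières and De Dominicis [2] is the operator on $L^2(0,\tau)$

$$
\mathsf Q=\cos^2\delta_F\,\mathbb 1+\frac{\sin\delta_F\cos\delta_F}{\pi}\,\mathrm P\,\frac{e^{\beta(y-y')}}{h}. \tag{4}
$$

For a symmetric function $f(s,s')$, let $\mathsf V_f$ have the kernel $\lambda(1-f)/(\pi h)$. Define

$$
W[f]={\det}_2(1+\mathsf Q\mathsf V_f)\,\exp\Big\{-\frac{\sin^2\delta_F}{\pi^2}\lim_{r\to0}\Big[\iint_{|h|>r}\!\!ds\,ds'\,\frac{(1-f)\cosh\beta(y-y')}{h^2}-\tau\ln\frac1r\Big]\Big\}, \tag{5}
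$$

where ${\det}_2(1+X)=\det[(1+X)e^{-X}]$. The subtraction is an energy renormalization of the kind introduced by Nelson [15].

Finally, let $\mathbf B_s$ be standard Brownian motion in $\mathbb R^d$, with expectation $\mathbb E$. Let $j(\mathbf x)$ be the average of $e^{i\hat{\mathbf k}\cdot\mathbf x}$ over unit vectors $\hat{\mathbf k}$, so that $j=\sin x/x$ for $d=3$. Set

$$
f_B(s,s')=\frac{\pi\vartheta h}{\sin\pi\vartheta h}\;j(\mathbf B_s-\mathbf B_{s'}). \tag{6}
$$

At $\vartheta=0$ the prefactor is 1. For $f=f_B$, the limit in Eq. (5) is taken in mean square.

**Theorem 1.** *Fix $\mathbf p$, $\vartheta\ge0$, and $0<\tau<1/\vartheta$, and let $t=\tau/\Delta$. There is an energy $\mathcal E(M)$, independent of $\tau$, $\mathbf p$, and $\vartheta$, such that*

$$
\lim_{M\to\infty}e^{\mathcal Et}\,\frac{G(t)}{G_\infty(t)}=\mathbb E\big[e^{-i\mathbf p\cdot\mathbf B_\tau}\,W[f_B]\big],\qquad
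\lim_{M\to\infty}e^{\mathcal Et}\,\frac{G_{\rm gap}(t)}{G_\infty(t)}=W\big[e^{-|h|/2}\big]. \tag{7}
$$

*The weight $W[f_B]$ is finite and positive for almost every path.*

The shift $\mathcal E$ is given in Eq. (S15) and carries the logarithmic recoil energy discussed in Ref. [13]. The limits depend on $g$ and $\Lambda$ only through $\delta_F$. At $\mathbf p=0$ the average has no sign problem.

***Polaron spectra and Ramsey dynamics.*** We now use the static edge law [2], $G_\infty(t)=\mathcal A\,t^{-\alpha}e^{-E_\infty t}[1+o(1)]$ as $t\to\infty$, with $\mathcal A>0$. Setting $E_*=E_\infty+\mathcal E$, Theorem 1 becomes

$$
\frac{e^{E_*t}\,G(t)}{\mathcal A\Delta^\alpha}\;\to\;F(\tau)=\tau^{-\alpha}\,\mathbb E\big[e^{-i\mathbf p\cdot\mathbf B_\tau}W[f_B]\big]. \tag{8}
$$

Convergence of the Laplace transforms of positive measures on an open interval implies convergence of the measures [16]. Hence

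$$
\frac{\Delta^{1-\alpha}}{\mathcal A}\,A(E_*+\Delta\Omega)\to\mathsf a(\Omega),\qquad \int d\Omega\,e^{-\tau\Omega}\,\mathsf a(\Omega)=F(\tau), \tag{9}
$$

when integrated against any continuous function of $\Omega$ with compact support. The line shape $\mathsf a$ is thus universal: it depends only on $\delta_F$, $d$, $\mathbf p$, and $\vartheta$.

Since $|G(t)|\le G(\operatorname{Re}t)$, Vitali's theorem extends Eq. (8) to the strip $0<\operatorname{Re}\tau<1/\vartheta$. This gives the Ramsey signal at real times $t\sim1/\Delta$, with frequencies weighted by $e^{-\Omega\operatorname{Re}\tau}$ for any fixed small $\operatorname{Re}\tau>0$.

***Accuracy of the mass-gap FDA.*** At $\mathbf p=0$ and $T=0$, the normalization and energy shift cancel in

$$
\Phi(\tau)=\lim_{M\to\infty}\frac{G(\tau/\Delta)}{G_{\rm gap}(\tau/\Delta)}=\frac{\mathbb E\,W[f_B]}{W[\mathbb Ef_B]} .
$$

This factor contains the quartic term to all orders.

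**Theorem 2.** *(a) For $|\delta_F|\le\delta_0<\pi/2$ and $\tau\le\tau_0$,*

$$
|\Phi(\tau)-1|\le C(\delta_0,\tau_0)\,\frac{\delta_F^2\,\tau^2}{d}. \tag{10}
$$

*(b) For every $0<|\delta_F|<\pi/2$, as $\tau\to0$,*

$$
\Phi(\tau)=1+\frac{c(\delta_F)}{d}\,\tau^2+O(\tau^3),\qquad c(\delta_F)\ge\Big(\frac{\pi^2}6-\frac32\Big)\frac{\sin^4\delta_F}{\pi^2\delta_F^2}>0, \tag{11}
$$

*with $c(\delta_F)$ given exactly by Eq. (S20).*

*(c) At fixed $\tau$, as $\delta_F\to0$,*

$$
\Phi(\tau)=1+\alpha\int_0^\tau dh\,\frac{\tau-h}{h^2}\big[J(h)-e^{-h}\big]+O(|\delta_F|^3). \tag{12}
$$

*Here $J(h)$ is the average of $e^{-h|\hat{\mathbf k}-\hat{\mathbf q}|^2/2}$ over two unit vectors, equal to $(1-e^{-2h})/2h$ for $d=3$.*

Part (b) evaluates the second-order term left open in Ref. [9], at arbitrary phase shift in our range. It shows that the expansion parameter is $\Delta t$. Since $\ln\Phi$ is not an affine function of $\tau$, no energy shift or normalization can make the two line shapes agree.

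Part (a) identifies $1/d$ as a parameter that does control the mass-gap FDA. The model assigns every pair at the Fermi surface the recoil energy $\Delta$ in place of $\Delta(1-\hat{\mathbf k}\cdot\hat{\mathbf q})$, and $\hat{\mathbf k}\cdot\hat{\mathbf q}$ is typically of order $d^{-1/2}$. A related simplification is known for lattice fermions in high dimensions [17].

Part (c) recovers the kinematics of second-order perturbation theory [5,7,8] as a controlled limit. In three dimensions, for $\Omega>0$ and $\delta_F\to0$, it gives

$$
\frac{\mathsf a(\Omega)}{\alpha}\to\begin{cases}1/4,&\Omega<2,\\ (\Omega-1)/\Omega^2,&\Omega>2,\end{cases}\qquad
\frac{\mathsf a_{\rm gap}(\Omega)}\alpha\to\frac{\max(\Omega-1,0)}{\Omega^2}. \tag{13}
$$

At weak coupling, the window that the mass-gap model leaves dark is therefore filled by a flat continuum of weight $\alpha/4$, however heavy the impurity is.

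***Experimental relevance.*** Ramsey measurements on $^{133}$Cs in $^6$Li have $M/m\approx22$ and $T\approx0.2\,T_F$ [18], so that $\vartheta\approx2$. Temperature and recoil are then comparable. Theorem 1 treats both, with temperature entering only through the prefactor in Eq. (6).

For $d=3$ and large $\tau$, the integral in Eq. (12) is $(\ln2-\frac12)\tau-(1-\ln2)+1/(4\tau)$, up to exponentially small terms. At order $\alpha$, the residual interaction thus lowers both the energy and the plateau. The Monte Carlo data at unitarity and $M/m=22$ deviate in the same directions, with $Z=0.4421(10)$ against the mass-gap value $0.4666$ [13]. This comparison is qualitative, since Eq. (12) requires weak coupling.

***Conclusion.*** We have derived the exact heavy-mass limit of the Fermi polaron signal on the recoil scale. The mass-gap FDA is its averaged-kernel approximation and misses a universal factor $\Phi$ that survives $M\to\infty$.

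The proofs require a fixed cutoff and $|\delta_F|<\pi/2$, so they do not cover the molecular side of the resonance. They give no rate of convergence in $M$ and no pointwise limit for the unfiltered real-time signal. They also hold at fixed $\Delta t$. Extracting the asymptotics of $Z$ would require exchanging the limits $M\to\infty$ and $\tau\to\infty$, which we have not done.

---

# Supplemental Material

Section I proves Theorem 1. Section II proves Theorem 2 and Eq. (13). We put $\epsilon=1/M$. Constants $C$ do not depend on $\epsilon$, on the path, or on the short-time cutoff $r$.

We use the following properties of ${\det}_2$ [19]. The function ${\det}_2(1+X)$ is continuous in the Hilbert-Schmidt (HS) norm and vanishes only if $1+X$ is not invertible. Its modulus is at most $\exp(\|X\|_{\rm HS}^2/2)$. If $D$ is invertible and $D-1$ and $V$ are HS, then

$$
{\det}_2(D+V)={\det}_2D\;{\det}_2(1+D^{-1}V)\;e^{\operatorname{Tr}[(D^{-1}-1)V]}. \tag{S1}
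$$

## I. Scaling limit of the FDA

### A. Determinants along impurity paths

In a periodic box the interaction is bounded, so the Dyson series converges. Write each free impurity propagator as $e^{-t\hat{\mathbf P}^2/2M}=\mathbb E\,e^{-i\hat{\mathbf P}\cdot\mathbf R_t}$, where $\mathbf R$ is Brownian motion with variance $t/M$ per component. This shifts the vertex at time $t_a$ by $\mathbf R_{t_a}$ and leaves the phase $e^{-i\mathbf p\cdot\mathbf R_t}$. Translation invariance of the bath returns the impurity to momentum $\mathbf p$. Wick's theorem then gives

$$
G(t)=\mathbb E\,e^{-i\mathbf p\cdot\mathbf R_t}\sum_{n\ge0}\frac{g^n}{n!}\int_{[0,t]^n}\!\!d^nt\,\det\big[\mathcal G_T(\mathbf R_{t_a}-\mathbf R_{t_b},t_a-t_b)\big]_{a,b=1}^n, \tag{S2}
$$

$$
\mathcal G_T(\mathbf x,t)=\int d\xi\,\rho(\xi)\,j(k\mathbf x)\,e^{-\xi t}\,[\theta(t)-n_T(\xi)].
$$

Here $n_T$ is the Fermi function and $\theta(0)=0$. In the box, $\mathcal G_T$ is replaced by a uniformly bounded Riemann sum. Hadamard's inequality bounds the $n$th term by $C^nn^{n/2}/n!$, so the thermodynamic limit can be taken term by term.

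The diagonal entries equal $-\nu_T$, where $\nu_T=\int d\xi\,\rho\,n_T$. Let $C_R$ be the operator on $L^2(0,t)$ with kernel $\mathcal G_T(\mathbf R_{t_1}-\mathbf R_{t_2},t_1-t_2)$. Summing the Fredholm series gives the first of the identities

$$
G=e^{-g\nu_Tt}\,\mathbb E\big[e^{-i\mathbf p\cdot\mathbf R_t}{\det}_2(1+gC_R)\big],\qquad G_{\rm gap}=e^{-g\nu_0t}\,{\det}_2(1+g\,\mathbb EC_R). \tag{S3}
$$

The second, in which $T=0$, follows from $\mathbb E\,j(k\mathbf R_t)=e^{-k^2t/2M}$. Averaging the kernel adds $k^2/2M$ to the energy of each particle and each hole, which is the mass-gap dispersion.

Now rescale time by $M$ and put $\mathbf B_s=\mathbf R_{Ms}$. On $L^2(0,\tau)$ we have $1+gC_R=D+V$. The static part $D-1$ has the kernel $gM\mathcal G_0(0,Mh)$, and $V(s,s')=v(\mathbf B_s-\mathbf B_{s'},h)$ with

$$
v(\mathbf x,h)=gM\big[\mathcal G_T(\mathbf x,Mh)-\mathcal G_0(0,Mh)\big].
$$

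Substitute $\xi=\epsilon\zeta$. Since $\rho$ is bounded, the zero-temperature weight $e^{-|\zeta h|}$ integrates to $O(1/|h|)$. The thermal correction obeys $|n_T-n_0|\le e^{-|\zeta|/\vartheta}$ and integrates to $O(1)$, because $|h|\le\tau<1/\vartheta$. Using $|\nabla j(\mathbf x)|\le\min(x,1)$, we find

$$
|v|\le C+C\,\frac{\min(x^2,1)}{|h|},\qquad |\nabla_{\mathbf x}v|\le C\,\frac{\min(x,1)}{|h|}. \tag{S4}
$$

By dominated convergence, $v\to g\rho_F\,[\,j(\mathbf x)\,\pi\vartheta/\sin(\pi\vartheta h)-1/h\,]$. By Eq. (3), this says that $V\to\sigma_0\mathsf V_{f_B}$ pointwise.

Let $\mathcal N=\sup_{s\ne s'}|\mathbf B_s-\mathbf B_{s'}|/|h|^{1/3}$. Fernique's theorem [20] gives $\mathbb E\,e^{q\mathcal N^2}<\infty$ for some $q>0$, so $\mathbb E\,e^{q\mathcal N}<\infty$ for all $q$. Since $|V|\le C+C\mathcal N^2|h|^{-1/3}$, the convergence of $V$ holds in HS norm for almost every path.

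The mean $\bar V=\mathbb EV$ has a bounded kernel $\bar v(h)$. It converges in HS norm to $\sigma_0\mathsf V_{\bar f}$, where $\bar f=\mathbb Ef_B$. Let $\bar v_0$ be its zero-temperature value, which is defined for all real $h$. Then

$$
|\bar v_0|\le C\min(1,1/|h|),\qquad |\bar v-\bar v_0|\le C(|h|+\epsilon). \tag{S5}
$$

For the second bound, note that

$$
\bar v-\bar v_0=g\int d\zeta\,\rho(\epsilon\zeta)\,e^{-k^2|h|/2}e^{-\zeta h}\,(n_0-n_T).
$$

The last factor is odd in $\zeta$. The product of the others differs from its value at $\zeta=0$ by at most $C(\epsilon+|h|)|\zeta|e^{\tau|\zeta|}$. The same symmetry gives $\nu_T-\nu_0=O(\epsilon^2)$.

We show next that $D$ is invertible. With $Q=D^{-1}$ and $K=Q-1$, Eqs. (S1) and (S3) yield

$$
\frac G{G_\infty}=e^{\ell+O(\epsilon)}\,\mathbb E\big[e^{-i\mathbf p\cdot\mathbf B_\tau}{\det}_2(1+QV)\,e^{L}\big],\qquad \frac{G_{\rm gap}}{G_\infty}=e^{\ell}\,{\det}_2(1+Q\bar V), \tag{S6}
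$$

where $\ell=\operatorname{Tr}K\bar V$ and $L=\operatorname{Tr}K(V-\bar V)$. Subscripts $<r$ and $>r$ will restrict these double integrals to $|h|<r$ and $|h|>r$.

### B. The static resolvent

Let $\chi$ be the indicator of $(0,\tau)$. Then $D=\chi D_\infty\chi$, where $D_\infty$ is a convolution on the real line. With the Fourier convention $\int dh\,e^{i\omega h}$, its multiplier is $\sigma(\epsilon\omega)$, where

$$
\sigma(\omega)=1+g\int\frac{\rho(\xi)\,d\xi}{\xi-i\omega}.
$$

The imaginary part of the integral is bounded by $\pi\sup\rho$. Its real part is $\int_0^\infty d\xi\,\xi[\rho(\xi)-\rho(-\xi)]/(\xi^2+\omega^2)$. This lies in $[0,\Pi]$, because $\Lambda\ge\sqrt2$ ensures $\rho(\xi)\ge\rho(-\xi)$ for $\xi>0$. Hence $\sigma$ is bounded and $\operatorname{Re}\sigma\ge\kappa\equiv\min(1,\sigma_0)$, so that $\|Q\|\le1/\kappa$.

As $\epsilon\to0$, $\sigma(\epsilon\omega)\to\sigma_0(1-i\lambda\operatorname{sgn}\omega)$. Therefore $D\to\sigma_0(1-\lambda\mathsf H)$ strongly, where $\mathsf H$ has the kernel $\mathrm P\,1/(\pi h)$ on $(0,\tau)$. The inverses are uniformly bounded, so they also converge strongly.

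The unitary change of variables $s\to y$ turns $1/h$ into $1/[2\sinh((y-y')/2)]$. It thus turns $\mathsf H$ into the Fourier multiplier $i\tanh\pi\omega$. We have

$$
\frac1{1-i\lambda\tanh\pi\omega}=\cos^2\delta_F+i\sin\delta_F\cos\delta_F\,\tanh\pi(\omega-i\beta).
$$

The shift of $\omega$ multiplies the kernel by $e^{\beta(y-y')}$. This shows that $(1-\lambda\mathsf H)^{-1}=\mathsf Q$, and so

$$
Q\to\mathsf Q/\sigma_0\quad\text{strongly}. \tag{S7}
$$

We also need an off-diagonal bound. Define

$$
\|X\|_*^2=\iint|X(s,s')|^2\,|h|^{5/4}=\mathrm{const}\int\frac{d\omega}{|\omega|^{9/4}}\,\big\|[e^{i\omega s},X]\big\|_{\rm HS}^2 .
$$

The equality follows by scaling in the $\omega$ integral. We have $[e^{i\omega s},K]=-Q[e^{i\omega s},D]Q$, and the kernel of $D-1$ is at most $C\min(M,1/|h|)$. Consequently,

$$
\|K\|_*\le\kappa^{-2}\|D-1\|_*\le C,\qquad \|K\|_{\rm HS}\le C\epsilon^{-1/2}. \tag{S8}
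$$

In particular, $K$ is bounded in $L^2(\{|h|>r\})$. Testing Eq. (S7) on rectangles in this region shows that $K$ converges weakly there to the kernel of $\mathsf Q/\sigma_0$.

Finally, let $K_\infty=D_\infty^{-1}-1$. By the rank-one perturbation formula [19],

$$
\frac1{\sigma(\omega)}-1=-g\int\frac{\tilde\rho(d\xi)}{\xi-i\omega},
$$

where $\tilde\rho$ is the local spectral measure in the presence of the pinned impurity. This measure is finite. Near $\xi=0$ it has a continuous density, with $\tilde\rho(0)=\rho_F\cos^2\delta_F/\sigma_0^2$. Transforming back to time gives

$$
|K_\infty(h)|\le\frac C{|h|},\qquad K_\infty(h)\to\frac{\sin\delta_F\cos\delta_F}{\pi\sigma_0\,h}. \tag{S9}
$$

### C. Fluctuations of the determinant

For a functional $\mathcal F$ of the path, let $\nabla_u\mathcal F$ be its gradient under a common shift of all $\mathbf B_s$ with $s>u$. Put $|\nabla\mathcal F|^2=\int_0^\tau du\,|\nabla_u\mathcal F|^2$. The Maurey-Pisier inequality [21], applied to Wiener measure, gives

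$$
\mathbb E\,e^{q(\mathcal F-\mathbb E\mathcal F)}\le\mathbb E\,e^{\pi^2q^2|\nabla\mathcal F|^2/8},\qquad \mathbb E|\mathcal F-\mathbb E\mathcal F|^n\le C_n\,\mathbb E|\nabla\mathcal F|^n, \tag{S10}
$$

for real $q$ and $n\ge1$. At fixed $\epsilon$, the functionals below are smooth with bounded gradient.

Let $I$ be the interval between $s$ and $s'$. Only pairs with $u\in I$ contribute to $\nabla_u$. Those with $|h|$ in a range $dh$ have measure at most $2|h|\,dh$. Equation (S4) and the Cauchy-Schwarz inequality give

$$
|\nabla_uL_{<r}|^2\le C\iint_{u\in I}|K|^2|h|^{1/4}\;\times\iint_{u\in I,\,|h|<r}\frac{\min(|\mathbf B_s-\mathbf B_{s'}|^2,1)}{|h|^{9/4}} .
$$

Since $\min(x^2,1)\le x$, the second factor is at most $C\mathcal N\int_0^rh^{-11/12}\,dh$. The first factor integrates over $u$ to $\|K\|_*^2$. Thus

$$
|\nabla L_{<r}|^2\le C\mathcal N\,r^{1/12}. \tag{S11}
$$

Next take $\mathcal F=\|V\|_{\rm HS}^2$. Equation (S4) gives $\mathbb E\mathcal F\le C$ and $|\nabla_{\mathbf x}v^2|\le Cx^{1/2}/h^2$. Hence $|\nabla_u\mathcal F|\le C\mathcal N^{1/2}\int_0^\tau h^{-5/6}dh$, and $|\nabla\mathcal F|^2\le C\mathcal N$.

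Using $\mathbb EL_{<r}=0$ and Eq. (S10), with $r=\tau$ for $L$ itself, we conclude that for every $q$

$$
\mathbb EL_{<r}^2\le Cr^{1/12},\qquad \sup_\epsilon\mathbb E\,e^{qL}<\infty,\qquad \sup_\epsilon\mathbb E\,e^{q\|V\|_{\rm HS}^2}<\infty. \tag{S12}
$$

For fixed $r$, the weak convergence of $K$ and the HS convergence of $V$ give, almost surely,

$$
L_{>r}\to\mathsf L_{>r}=\frac{\sin^2\delta_F}{\pi^2}\iint_{|h|>r}\frac{(f_B-\bar f)\cosh\beta(y-y')}{h^2}. \tag{S13}
$$

Here we symmetrized in $s$ and $s'$. By Eq. (S12) and Fatou's lemma, $\mathsf L_{>r}$ has a mean-square limit $\mathsf L$ as $r\to0$, and $L\to\mathsf L$ in probability.

Equation (S7) also gives $QV\to\mathsf Q\mathsf V_{f_B}$ in HS norm. By Eq. (S12), the integrand in Eq. (S6) has a uniformly bounded second moment. We may therefore pass to the limit under the expectation:

$$
\mathbb E\big[e^{-i\mathbf p\cdot\mathbf B_\tau}{\det}_2(1+QV)e^L\big]\to\mathbb E\big[e^{-i\mathbf p\cdot\mathbf B_\tau}{\det}_2(1+\mathsf Q\mathsf V_{f_B})e^{\mathsf L}\big]. \tag{S14}
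$$

Likewise, ${\det}_2(1+Q\bar V)\to{\det}_2(1+\mathsf Q\mathsf V_{\bar f})$.

### D. The energy shift

It remains to treat the deterministic term $\ell$. Let $b(r)=\int_{|h|<r}dh\,K_\infty(-h)\,\bar v_0(h)$. We show in three steps that

$$
\ell_{<r}=\tau\,b(r)+O(r^{1/2}+\epsilon^{1/2}).
$$

First, replacing $\bar v$ by $\bar v_0$ costs $O(r^{7/8}+\epsilon^{1/2})$, by Eqs. (S5) and (S8) and the Cauchy-Schwarz inequality.

Second, the identity $\chi D_\infty D_\infty^{-1}\chi=\chi$ implies

$$
K-\chi K_\infty\chi=Q\chi D_\infty\,(1-\chi)K_\infty\chi .
$$

Let $w(s)=\min(s,\tau-s)^{1/4}$. Equation (S9) gives $\|(1-\chi)K_\infty\chi\,w\|_{\rm HS}^2\le C\int_0^\tau w^{-2}ds\le C$. The kernel $w(s)^{-1}\bar v_0(h)$, restricted to $|h|<r$, has HS norm $O(r^{1/2})$. Since $Q\chi D_\infty$ is bounded, replacing $K$ by $\chi K_\infty\chi$ costs $O(r^{1/2})$.

Third, what remains is $\int_{|h|<r}dh\,(\tau-|h|)K_\infty(-h)\bar v_0(h)=\tau b(r)+O(r)$. This proves the claim.

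For the rest of the range, Eqs. (S5) and (S9) and dominated convergence give

$$
b(\infty)-b(r)\to-\frac{\sin^2\delta_F}{\pi^2}\int_{|h|>r}dh\,\frac{1-e^{-|h|/2}}{h^2}.
$$

As $r\to0$, the last integral equals $\ln(1/r)+c_0+o(1)$, where $c_0=1+\ln2-\gamma_E$ and $\gamma_E$ is Euler's constant. Define

$$
\mathcal E=-\Delta\Big[b(\infty)+c_0\,\frac{\sin^2\delta_F}{\pi^2}\Big], \tag{S15}
$$

which does not depend on $\tau$, $\mathbf p$, or $\vartheta$. The term $\ell_{>r}$ converges as in Eq. (S13), with $\bar f-1$ in place of $f_B-\bar f$. Letting $\epsilon\to0$ and then $r\to0$, we obtain

$$
\ell+\mathcal Et\to-\frac{\sin^2\delta_F}{\pi^2}\lim_{r\to0}\Big[\iint_{|h|>r}\frac{(1-\bar f)\cosh\beta(y-y')}{h^2}-\tau\ln\frac1r\Big].
$$

The limit in $r$ exists because the error bound above is uniform. Together with Eqs. (S6) and (S14), this proves Eq. (7).

For positivity, note that $-\lambda\mathsf H+x\mathsf V_f$ is real and antisymmetric for real $x$. Thus $1-\lambda\mathsf H+x\mathsf V_f$ is invertible, and ${\det}_2(1+x\mathsf Q\mathsf V_f)$ is real and never zero. It equals 1 at $x=0$, so it is positive. ∎

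All estimates are locally uniform in $g$. Theorem 1 therefore also holds if $g$ depends on $M$ and converges to a value with $\sigma_0>0$, as happens when $a$ is fixed using the reduced mass.

As a check, pin the impurity by setting $j=1$ and omitting the subtraction in Eq. (5). Since $\iint\cosh\beta(y-y')=(\tau\delta_F/\sin\delta_F)^2$, we get $W=1+\alpha(\pi\vartheta\tau)^2/6+O(\vartheta^4)$. This agrees with the known thermal factor $(\pi\vartheta\tau/\sin\pi\vartheta\tau)^\alpha$ [22].

## II. Comparison to the mass-gap FDA

### A. Error bound

Set $\mathbf p=0$ and $\vartheta=0$. In this subsection, constants depend on $\delta_0$ and $\tau_0$ but not on $d$. Rescale $(0,\tau)$ to $(0,1)$, so that $f_B=j(\sqrt\tau(\mathbf B_s-\mathbf B_{s'}))$. Define

$$
U=\mathsf V_{f_B}-\mathsf V_{\bar f},\qquad \bar{\mathsf Q}=(1-\lambda\mathsf H+\mathsf V_{\bar f})^{-1}.
$$

Antisymmetry gives $\|\mathsf Q\|\le1$ and $\|\bar{\mathsf Q}\|\le1$. Hence $\|\bar{\mathsf Q}-\mathsf Q\|_{\rm HS}\le\|\mathsf V_{\bar f}\|_{\rm HS}\le C|\delta_F|\tau$. Equation (S1) yields

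$$
\Phi=\mathbb E\big[{\det}_2(1+\bar{\mathsf Q}U)\,e^Y\big],\qquad Y=\mathsf L+\operatorname{Tr}(\bar{\mathsf Q}-\mathsf Q)U,\qquad \mathbb EY=0. \tag{S16}
$$

We have $|\nabla j(\mathbf x)|\le\min(x/d,\,d^{-1/2})$ and $1-j\le\min(x^2/2d,\,2)$. The limiting kernel therefore obeys Eq. (S4) with $x/\sqrt d$ in place of $x$. The off-diagonal kernel of $\mathsf Q$ has $\|\mathsf Q\|_*\le C|\delta_F|$, by Eq. (4) and $|\beta|\le\delta_0/\pi<1/2$.

Moreover, $\mathcal N^2/d$ is at most the average of the squared Hölder norms of the $d$ components. By convexity, it has a small exponential moment bounded uniformly in $d$. The argument of Sec. I C then bounds all exponential moments of $Y$ and $\|U\|_{\rm HS}^2$ uniformly in $d$.

Put $\eta=|\delta_F|\tau/\sqrt d$. The gradient of $j(\sqrt\tau\mathbf x)$ is at most $\tau x/d$. By Eq. (S10), each entry $U(s,s')$ is then $O(\eta)$ in every $L^n$ norm of the probability space. Minkowski's inequality gives the same bound for $\|U\|_{\rm HS}$. Inserting this gradient bound into the estimate before Eq. (S11) gives $|\nabla\mathsf L|\le C|\delta_F|\eta\,\mathcal N/\sqrt d$. Thus $Y=O(|\delta_F|\eta)$ in every $L^n$.

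The entire function $z\mapsto{\det}_2(1+zX)e^{zY}$ is bounded by $\exp(|z|^2\|X\|_{\rm HS}^2/2+|z||Y|)$. By Cauchy's estimate, its Taylor remainder after second order, at $z=1$, is at most $C(\|X\|_{\rm HS}+|Y|)^3\exp(\|X\|_{\rm HS}^2+|Y|)$. Hölder's inequality now gives

$$
\Phi=1+\tfrac12\,\mathbb E\big[Y^2-\operatorname{Tr}\big((\bar{\mathsf Q}U)^2\big)\big]+O(\eta^3). \tag{S17}
$$

The second term is $O(\eta^2)$, which proves part (a).

### B. The leading correction at arbitrary phase shift

As $\tau\to0$, replacing $Y$ by $\mathsf L$ and $\bar{\mathsf Q}$ by $\mathsf Q$ in Eq. (S17) costs $O(\tau^3)$. Expand $j(\sqrt\tau\mathbf x)=1-\tau x^2/2d+O(\tau^2x^4)$. The remainder in $U(s,s')$ is $O(\tau^2|h|)$ in root mean square. It therefore changes $\mathsf L$, and $U$ in HS norm, by $O(\tau^2)$.

By Itô's formula, $|\mathbf B_s-\mathbf B_{s'}|^2-d|h|$ is twice the iterated integral of $d\mathbf B_u\cdot d\mathbf B_{u'}$ over $u<u'$ in $I$. To leading order, then,

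$$
U=\frac{\lambda\tau}{\pi d}\iint_{u<u'}E_{uu'}\,d\mathbf B_u\cdot d\mathbf B_{u'},
$$

where $E_{uu'}(s,s')=1/h$ if $[u,u']\subset I$ and is zero otherwise. The Itô isometry gives the expansion in Eq. (11), with

$$
c(\delta_F)=\frac{\lambda^2}{2\pi^2}\iint_{0<u<u'<1}du\,du'\,\Big[(\operatorname{Tr}\mathsf QE_{uu'})^2-\operatorname{Tr}\big((\mathsf QE_{uu'})^2\big)\Big]. \tag{S18}
$$

To evaluate the traces, pass to the variable $y$ and define

$$
z=e^{y_u-y_{u'}}=\frac{u(1-u')}{u'(1-u)},\qquad \phi_n(y)=e^{-(n+\frac12)(y-y_{u'})}\theta(y-y_{u'}),\qquad \varphi_n(y)=e^{-(n+\frac12)(y_u-y)}\theta(y_u-y).
$$

The expansion $1/[2\sinh(x/2)]=\sum_{n\ge0}e^{-(n+1/2)x}$ for $x>0$ gives

$$
E_{uu'}=\sum_{n\ge0}z^{n+1/2}\big(|\phi_n\rangle\langle\varphi_n|-|\varphi_n\rangle\langle\phi_n|\big).
$$

The trace norm of this operator is at most $\ln[(1+\sqrt z)/(1-\sqrt z)]$, which is square integrable in $(u,u')$. This justifies taking the traces inside the stochastic integral.

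Put $\mu=\sin\delta_F\cos\delta_F/\pi$. Applying the same expansion to Eq. (4) gives

$$
\langle\phi_n|\mathsf Q|\varphi_m\rangle=\mu N^-_{nm},\qquad \langle\varphi_n|\mathsf Q|\phi_m\rangle=-\mu N^+_{nm},\qquad \langle\phi_n|\mathsf Q|\phi_m\rangle=\langle\varphi_m|\mathsf Q|\varphi_n\rangle=\Gamma_{nm},
$$

where, with $\psi$ the digamma function,

$$
N^\pm_{nm}=\sum_{k\ge0}\frac{z^{k+1/2\pm\beta}}{(n+k+1\pm\beta)(m+k+1\pm\beta)},\qquad
\Gamma_{nm}=\frac{\cos^2\delta_F+\mu\,[\psi(m+1+\beta)-\psi(n+1-\beta)]}{n+m+1}. \tag{S19}
$$

Equation (S18) becomes

$$
c(\delta_F)=\frac{\lambda^2}{2\pi^2}\iint_{0<u<u'<1}\!\!du\,du'\sum_{n,m\ge0}z^{n+m+1}\Big\{2\Gamma_{nm}^2+\mu^2\big[(N^+_{nn}+N^-_{nn})(N^+_{mm}+N^-_{mm})-(N^+_{nm})^2-(N^-_{nm})^2\big]\Big\}. \tag{S20}
$$

The $N^\pm$ are Gram matrices, so the square bracket is nonnegative. We may therefore keep only the term $2z\Gamma_{00}^2$ for a lower bound. The reflection formula for $\psi$ gives $\Gamma_{00}=\sin\delta_F\cos\delta_F/\delta_F$, and

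$$
\iint_{u<u'}z=\int_0^1du'\,\frac{1-u'}{u'}\big[-\ln(1-u')-u'\big]=\frac{\pi^2}6-\frac32 .
$$

This proves part (b).

### C. Weak coupling

As $\delta_F\to0$, we have $Y=O(\delta_F^2)$, $U=O(\delta_F)$, and $\bar{\mathsf Q}=1+O(\delta_F)$. Since $U$ is real and antisymmetric, Eq. (S17) reduces to

$$
\Phi=1+\tfrac12\,\mathbb E\|U\|_{\rm HS}^2+O(|\delta_F|^3).
$$

Return to the interval $(0,\tau)$. The variance of $j(\mathbf B_h)$ is $J(h)-e^{-h}$, which proves part (c). ∎

As a check, $J(h)-e^{-h}\simeq h^2/2d$ for small $h$, so Eq. (12) gives $c\simeq\alpha/4$. Equation (S20) gives the same value, because $\sum_{n,m}z^{n+m+1}/(n+m+1)^2=-\ln(1-z)$ integrates to $1/4$.

Finally, expanding Eq. (5) gives $\tau^{-\alpha}W[\bar f]=1+\alpha F_{1,\rm gap}+o(\alpha)$, with $F_{1,\rm gap}''(\tau)=e^{-\tau}/\tau^2$. By Eq. (12), $F=1+\alpha F_1+o(\alpha)$ with $F_1''(\tau)=J(\tau)/\tau^2$.

The second difference $F(\tau+2)-2F(\tau+1)+F(\tau)$ is the Laplace transform of the positive measure $(1-e^{-\Omega})^2\mathsf a(\Omega)$. Divide by $\alpha$ and apply the continuity theorem [16]. Away from $\Omega=0$, the measure $\Omega^2\mathsf a/\alpha$ converges to the inverse Laplace transform of $F_1''$, and likewise for the mass-gap model.

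For $d=3$, the inverse transforms of $(1-e^{-2\tau})/2\tau^3$ and $e^{-\tau}/\tau^2$ are $[\Omega^2-\max(\Omega-2,0)^2]/4$ and $\max(\Omega-1,0)$. This is Eq. (13).
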